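\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\renewcommand{\phi}{\varphi}

\title{Ranking Asymmetric Auctions with\\ Any Number of Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compare first-price and second-price auctions among bidders whose
independent private values have different distributions.  With two bidders,
the first-price auction is known to raise more revenue when the strong
bidder's distribution is higher in the reverse hazard rate order, flatter,
and more dispersed.  The argument for this ranking fails once a weak bidder
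faces two strong ones.  We show that the ranking nevertheless holds for any
number of bidders, all of whom may differ, provided the distribution
functions are log-concave.  It holds for every common reserve price and every
equilibrium without overbidding, and it is strict whenever the first-price
auction misallocates the object.  The result covers the standard families of
shifted, truncated, and rescaled distributions.  For truncations, first-price
revenue also dominates second-price revenue in the sense of second-order
stochastic dominance.
\end{abstract}

\pagebreak

\section{Introduction}\label{sec:introduction}

Bidders in an auction are seldom alike.  Mills compete with logging firms for
timber, incumbents with entrants for licenses, and nearby contractors with
distant ones for public works.  These differences are usually known to all
participants, and there are usually several bidders of each kind
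\citep[see, for example,][]{ALS}.  Revenue equivalence does not apply to such
markets.  The seller's choice between a first-price auction and a
second-price or ascending auction then affects what she earns.

With two bidders, theory offers a useful guide.  \citet{MRa} showed that the
first-price auction is more profitable when the strong bidder's distribution
is a shifted or stretched version of the weak bidder's, under conditions on
its shape.  \citet{K12} unified these results: it is enough that the strong
distribution be higher in the reverse hazard rate order, flatter, and more
dispersed.  His argument accommodates additional weak bidders.  It does not
accommodate a second strong bidder unless the two groups' values overlap
little.  Does the ranking survive when several strong bidders compete with
weaker ones, or when every bidder is different?

Our main result is that it does.  Suppose each pair of bidders satisfies
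Kirkegaard's two conditions, and the distribution functions of all but the
strongest bidder are log-concave.  Then the first-price auction raises at
least as much expected revenue as the second-price auction, and strictly more
whenever it sometimes awards the object to a bidder without the highest
value.  The number of bidders, the size of the asymmetry, and the common
reserve price are unrestricted.  As far as we know, the conclusion is new
even for three bidders with values uniform on arbitrary intervals
$[0,\omega_i]$.

The source of the advantage is familiar.  Weak bidders bid more aggressively,
so the first-price auction favors them and reduces the rents of strong
bidders.  With two bidders, this favoritism pays separately for each value of
the weak bidder.  With three it need not.  A weak winner may displace two
bidders with higher values, whose competition with each other would have set
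a high second price.  We call the resulting loss \emph{crowding}.  At the
highest bids crowding can exceed the gain, so a type-by-type comparison
cannot establish the ranking.

We instead weigh losses at high bids against gains at lower ones, by a
method resembling one that \citet{SW} developed for a war of attrition.  They write the
equilibrium in ranks, measure escalation by accumulated hazard, and integrate
by parts.  A comparison of ambiguous local sign thereby becomes the integral
of a kernel against a cumulative quantity whose sign is known.  Here the
clock is the accumulated reverse hazard of the weak bidder's bid, and the
cumulative quantity is the ratio of the ranks at which a weak and a strong
bidder bid alike.  Crowding is bounded by the \emph{growth} of this ratio,
while the seller's gain is proportional to its \emph{excess over one}.
Integration by parts makes the two comparable.  The main work is to bound the
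resulting kernel without solving for the equilibrium.

The ranking has a counterpart for risk.  When the distributions are
truncations of a common log-concave distribution, every risk-averse seller
weakly prefers the first-price auction as well.

\subsection*{Related literature}

The comparison of formats under asymmetry begins with \citet{Vickrey}.
Explicit equilibria are available for two uniform bidders \citep{GLS,KZ}, and
\citet{MMRS} and \citet{LiRiley} compare revenues numerically.  No ranking
holds for all distributions \citep{MRa,GaviousMinchuk}, so some restriction
is necessary.

The closest paper is \citet{K12}.  We use his two conditions and his device
of averaging virtual values conditional on the weak bidder's type.  That step
leaves the crowding term, which is zero with one strong bidder and identical
weak ones.  Our contribution is to control it in general, at the cost of
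adding log-concavity.  \citet{K16,K21} studies several weak and strong
bidders under less restrictive assumptions.  He finds that the ranking can
change with the reserve price or the number of bidders, and that the
first-price auction wins for a range of reserve prices.  Theorem
\ref{thm:revenue} identifies a class in which no such reversal occurs.

The equilibrium properties in Section~\ref{sec:model} are largely known from
\citet{Lebrun99,Lebrun06} and \citet{MRa,MRb}.  We derive the form we need
because the supports may differ at both ends.  Our function $\psi$ is the
bid-to-value map of what \citet{JinLu} call a pseudo bidder.  \citet{WHR}
study a risk-averse seller facing symmetric bidders.

Section~\ref{sec:model} sets out the model and bounds the revenue difference.
Section~\ref{sec:ranking} establishes the ranking, Section~\ref{sec:risk}
treats revenue risk, and Section~\ref{sec:discussion} discusses the scope of
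the results.  Proofs are in the Appendix.

\section{Model and equilibrium}\label{sec:model}

\subsection{Values, bids, and payoffs}

One object is offered to $n\geq2$ risk-neutral bidders at a common reserve
price $r\geq0$.  Bidder $i$ privately observes a value $v_i$, drawn
independently from $F_i$.  Each bidder either abstains or bids at least $r$.
The highest bid wins, and ties are broken uniformly at random.  In the
first-price auction the winner pays his bid.  In the second-price auction he
pays the larger of $r$ and the highest rival bid.

Bidders are indexed from strongest to weakest.  For a pair $s<w$, we refer to
$s$ as strong and $w$ as weak.

\begin{assumption}[Maintained conditions]\label{ass}
\emph{(a) Values.}  Each $F_i$ has support
$[\alpha_i,\omega_i]\subset[0,\infty)$ and a density $f_i$ that is continuous
and positive on $(\alpha_i,\omega_i]$ and zero elsewhere.

\emph{(b) Ordering.}  For every $s<w$, the ratio $F_s/F_w$ is nondecreasing
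on $(\alpha_w,\infty)$, and
\begin{equation}\label{density}
f_s(x)\leq f_w(v)\quad\text{whenever }v\in(\alpha_w,\omega_w]
\text{ and }v\leq x\leq F_s^{-1}(F_w(v)).
\end{equation}

\emph{(c) Log-concavity.}  For every $j\geq2$, the reverse hazard rate
$\lambda_j=f_j/F_j$ is nonincreasing on $(\alpha_j,\omega_j]$.
\end{assumption}

Part (b) is the hypothesis of the two-bidder theorem in \citet{K12}.  It
implies $F_s\leq F_w$, so both endpoints of the supports are ordered.  It
allows identical bidders when part (c) holds.

In the second-price auction, bidders with values above $r$ bid their values
and the others abstain.  In the first-price auction we consider any
Bayes--Nash equilibrium in which nobody bids above his value; for existence,
see \citet{MRb} and \citet{JS}.  Write $R^F$ and $R^S$ for the two expected
revenues.

\subsection{The first-price equilibrium}

To compare allocations, we need to know which types of different bidders make
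the same bid.  For $b\geq r$, let $B_i(b)$ be the probability that bidder $i$
abstains or bids at most $b$.  Put
\[
G=\prod_iB_i,\qquad b_0=\inf\{b\geq r:G(b)>0\},\qquad
\bar b=\inf\{b\geq r:G(b)=1\}.
\]
For $b>b_0$, define the inverse bid, the reverse hazard rates of bids, and
the \emph{rank ratio} by
\[
\phi_i(b)=F_i^{-1}(B_i(b)),\qquad h_i=\frac{B_i'}{B_i},\qquad
h=\sum_ih_i,\qquad \rho_{sw}=\frac{B_w}{B_s}.
\]
Then $p_i=h_i/h$ is the probability that $i$ is the winner when the winning
bid is $b$.  We call bidder $i$ \emph{active} at $b$ if $p_i(b)>0$.

\begin{proposition}[Rank matching]\label{prop:eq}
Every equilibrium has the following properties.

\emph{(i)} For $b>b_0$, almost surely bidder $i$ bids above $b$ if and only
if $v_i>\phi_i(b)$.  Each $B_i$ is continuous above $b_0$ and continuously
differentiable on $(b_0,\bar b)$.  On that interval there is a continuous
nondecreasing function $\psi$, with $\psi(b)>b$, such that
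\begin{equation}\label{shares}
h=\frac1{\psi-b},\qquad
p_i=\begin{cases}
(\phi_i-\psi)/(\phi_i-b)&\text{if }\phi_i>\psi,\\
0&\text{otherwise.}
\end{cases}
\end{equation}

\emph{(ii)} $\phi_1\geq\dots\geq\phi_n$ and $p_1\geq\dots\geq p_n$.  For
$s<w$, the ratio $\rho_{sw}$ is nonincreasing in $b$ and equals one at
$\bar b$.

\emph{(iii)} $\alpha_j\leq\phi_j(b_0+)\leq b_0$ for every $j\geq2$.
\end{proposition}

A weak bidder therefore matches a strong bidder's bid at a lower value but at
a higher rank.  Ranks agree at the top and move apart as the bid falls.  The
function $\psi$ gives the value a bidder needs in order to be active at $b$.

\subsection{Expected revenue}

Suppose bidder $w$ wins with a bid $b>b_0$, so that his value is $\phi_w(b)$.
The rivals' values remain independent, with distribution functions
\[
a_j(x)=\min\{1,F_j(x)/B_j(b)\}.
\]
Let $N(x)$ be the number of rivals whose values exceed $x$.  For $s<w$,
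define
\begin{equation}\label{IC}
I_{sw}(b)=\int_{\phi_w}^{\phi_s}\prod_{j\neq s,w}a_j(x)\,dx,
\qquad
C_w(b)=\int_{\phi_w}^{\infty}\Pr[N(x)\geq2]\,dx.
\end{equation}
The first quantity measures the range of values with which $s$ loses to $w$
but would have won the second-price auction.  The second is the
\emph{crowding} term.  It is the expected amount by which the second-highest
rival value exceeds the winner's value.

\begin{proposition}[Revenue difference]\label{prop:diff}
In every equilibrium,
\begin{equation}\label{diff}
R^F-R^S\geq\sum_{w=2}^n\int_{b_0}^{\bar b}
\Bigl[\sum_{s<w}(\rho_{sw}-1)I_{sw}-C_w\Bigr]G\,h_w\,db.
\end{equation}
\end{proposition}

With two bidders there is no crowding, and $\rho_{12}\geq1$ gives the known
ranking.  With more bidders the bracket can be negative.  At a top bid shared
by $w$ and two stronger bidders, every rank ratio is one and only $-C_w$
remains.

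This is a real loss, and no sharper pointwise estimate removes it.  Take two
strong bidders uniform on $[0,1]$ and a weak bidder uniform on $[0,\omega]$,
with $\omega<1$.  If the highest weak type wins for sure, then conditional on
that type the winner's expected virtual value changes by
\[
\int_\omega^1\bigl[\omega-(2x-1)\bigr]2x\,dx=-\frac{(1-\omega)^3}{3},
\]
which is exactly $-C_3$.

\section{The revenue ranking}\label{sec:ranking}

\subsection{Any number of bidders}

Gains at lower bids always make up for the losses from crowding.

\begin{theorem}[Auction format and revenue]\label{thm:revenue}
Under Assumption \ref{ass}, for every $n\geq2$, every reserve price, and
every equilibrium,
\[
R^F\geq R^S.
\]
The inequality is strict if, with positive probability, the first-price
winner does not have the highest value.  In particular, suppose
$\alpha_1\leq\underline v:=\max\{r,\alpha_2\}$.  Then the inequality is
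strict unless every bidder with $\omega_i>\underline v$ has $F_i=F_1$ on
$(\underline v,\infty)$.
\end{theorem}

Crowding requires strong bidders to bid against $w$ with values well above
his.  By \eqref{shares}, they then have larger shares $p_s$ than he does.
Their ranks fall faster than his as the bid declines, so the rank ratio
grows.  A loss at one bid thus raises the seller's gain at all lower bids.

This observation does not yet prove the theorem.  The gain at lower bids is
weighted by how often $w$ wins there and by how much misallocation remains.
Either could decay too quickly.  The next result shows that equilibrium
limits this decay.

Fix $w\geq3$.  On an interval of bids where $w$ is active, measure the
descent of the bid by the \emph{reverse-hazard clock}
\[
y=-\log B_w(b).
\]
The clock advances as $b$ falls, and the weight $G\,h_w\,db$ in \eqref{diff}
becomes $G\,dy$.

\begin{proposition}[A kernel for crowding]\label{prop:kernel}
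Let $w\geq3$.  On each maximal open interval of bids where $w$ is active,
there is a continuous function $K\geq0$ of locally bounded variation such
that, as $y$ increases,
\begin{equation}\label{kernel}
G\,C_w\leq K\,\frac{d\rho_{1w}}{dy}
\qquad\text{and}\qquad
dK\geq-G\,I_{1w}\,dy.
\end{equation}
Moreover, $(\rho_{1w}-1)K\to0$ at the low-bid end of the interval.
\end{proposition}

Integration by parts now gives
\begin{equation}\label{parts}
\int G\,C_w\,dy\leq\int K\,d\rho_{1w}
\leq-\int(\rho_{1w}-1)\,dK
\leq\int(\rho_{1w}-1)\,G\,I_{1w}\,dy.
\end{equation}
The middle step uses the boundary condition at the low-bid end and
$(\rho_{1w}-1)K\geq0$ at the other end.  Thus the gain at the expense of the
strongest bidder alone covers all the crowding caused by $w$.  The remaining
gains in \eqref{diff} are left to the seller.

Two features of equilibrium deliver the bound on $dK$.  Monotonicity of
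$\psi$ prevents a weak bidder's share from collapsing before his value has
fallen.  Log-concavity limits the bidders' margins, and with them the number
of rivals likely to have values above the winner's.

\subsection{Standard families}

Which distributions satisfy the assumption?  The shifts and truncations used
in the two-bidder literature do, for any number of parameters.

\begin{corollary}[Shifts, truncations, and rescalings]\label{cor:families}
Let $F$ be a log-concave distribution function on $[0,1]$ whose density $f$
is continuous and positive on $(0,1]$, and let
$\theta_1\geq\dots\geq\theta_n$.  Theorem \ref{thm:revenue} applies in each
of the following cases.

\emph{(i)} $F_i(v)=F(v-\theta_i)$, with $\theta_n\geq0$ and $f$
nondecreasing.

\emph{(ii)} $F_i(v)=F(v)/F(\theta_i)$ on $[0,\theta_i]$, with
$\theta_i\in(0,1]$.

\emph{(iii)} $F_i(v)=F(v/\theta_i)$, with $\theta_n>0$, $tf(t)$
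nondecreasing, and $tf(t)/F(t)$ nonincreasing.

\emph{(iv)} The $F_i$ are uniform, and both the lower endpoints and the
lengths of their supports are nonincreasing in $i$.
\end{corollary}

For example, with values uniform on $[0,\omega_i]$ and no reserve price, the
first-price auction is strictly more profitable unless all the $\omega_i$ are
equal.

\section{Revenue risk}\label{sec:risk}

A seller may care about the distribution of revenue as well as its mean.  For
truncations the two concerns agree.  Let $P^F$ and $P^S$ be the realized
revenues at the same profile of values, with revenue zero if there is no
sale.

\begin{theorem}[Auction format and risk]\label{thm:risk}
In case (ii) of Corollary \ref{cor:families}, for every reserve price and
every equilibrium,
\[
E[u(P^F)]\geq E[u(P^S)]
\]
for every continuous increasing concave function $u$.
\end{theorem}

The reason is that this family is preserved as the bid descends.  Conditional
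on no bid exceeding $b$, the bidders again play an equilibrium with truncated
distributions.  Theorem \ref{thm:revenue} applies at each point of this path.
It therefore ranks revenue on every lower tail of the winning bid, which is
enough for second-order dominance.

\section{Discussion}\label{sec:discussion}

The advantage of the first-price auction does not depend on there being a
single strong bidder.  Additional strong bidders introduce a cost of
favoritism that is absent with two bidders.  But equilibrium ties that cost
to a widening of the gap in ranks, from which the seller gains at lower bids.

Because the comparison holds at every common reserve price, it also holds
when the seller chooses the best reserve for each format.  At a given reserve
the two formats sell on the same event, so a value of keeping the object does
not affect the conclusion.  The seller needs to know only that the
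distributions satisfy Assumption \ref{ass}, and not which bidder is which.

The limits are those of the assumption.  Values are private and independent,
and every pair of bidders must be ordered.  Log-concavity is an addition to
the two-bidder conditions.  It is used only to control crowding, and we do
not know whether it can be dropped.  Finally, the risk comparison is proved
only for truncations.  Conditioning on low bids need not preserve
\eqref{density} in the other families.

\begin{thebibliography}{99}

\bibitem[Athey et~al.(2011)]{ALS}
Athey, S., Levin, J., Seira, E., 2011. Comparing open and sealed bid
auctions: Evidence from timber auctions. \emph{Quarterly Journal of
Economics} 126, 207--257.

\bibitem[Gavious and Minchuk(2014)]{GaviousMinchuk}
Gavious, A., Minchuk, Y., 2014. Ranking asymmetric auctions.
\emph{International Journal of Game Theory} 43, 369--393.

\bibitem[Griesmer et~al.(1967)]{GLS}
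Griesmer, J.H., Levitan, R.E., Shubik, M., 1967. Toward a study of bidding
processes, part IV: Games with unknown costs. \emph{Naval Research Logistics
Quarterly} 14, 415--433.

\bibitem[Jackson and Swinkels(2005)]{JS}
Jackson, M.O., Swinkels, J.M., 2005. Existence of equilibrium in single and
double private value auctions. \emph{Econometrica} 73, 93--139.

\bibitem[Jin and Lu(2022)]{JinLu}
Jin, Y., Lu, P., 2022. First price auction is $1-1/e^2$ efficient.
arXiv:2207.01761.

\bibitem[Kaplan and Zamir(2012)]{KZ}
Kaplan, T.R., Zamir, S., 2012. Asymmetric first-price auctions with uniform
distributions: Analytic solutions to the general case. \emph{Economic Theory}
50, 269--302.

\bibitem[Kirkegaard(2012)]{K12}
Kirkegaard, R., 2012. A mechanism design approach to ranking asymmetric
auctions. \emph{Econometrica} 80, 2349--2364.

\bibitem[Kirkegaard(2016)]{K16}
Kirkegaard, R., 2016. Ranking asymmetric auctions with several bidders.
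Working paper.

\bibitem[Kirkegaard(2021)]{K21}
Kirkegaard, R., 2021. Ranking reversals in asymmetric auctions.
\emph{Journal of Mathematical Economics} 95, 102478.

\bibitem[Lebrun(1999)]{Lebrun99}
Lebrun, B., 1999. First price auctions in the asymmetric $N$ bidder case.
\emph{International Economic Review} 40, 125--142.

\bibitem[Lebrun(2006)]{Lebrun06}
Lebrun, B., 2006. Uniqueness of the equilibrium in first-price auctions.
\emph{Games and Economic Behavior} 55, 131--151.

\bibitem[Li and Riley(2007)]{LiRiley}
Li, H., Riley, J.G., 2007. Auction choice. \emph{International Journal of
Industrial Organization} 25, 1269--1298.

\bibitem[Marshall et~al.(1994)]{MMRS}
Marshall, R.C., Meurer, M.J., Richard, J.-F., Stromquist, W., 1994. Numerical
analysis of asymmetric first price auctions. \emph{Games and Economic
Behavior} 7, 193--220.

\bibitem[Maskin and Riley(2000a)]{MRa}
Maskin, E., Riley, J., 2000a. Asymmetric auctions. \emph{Review of Economic
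Studies} 67, 413--438.

\bibitem[Maskin and Riley(2000b)]{MRb}
Maskin, E., Riley, J., 2000b. Equilibrium in sealed high bid auctions.
\emph{Review of Economic Studies} 67, 439--454.

\bibitem[Myerson(1981)]{Myerson}
Myerson, R.B., 1981. Optimal auction design. \emph{Mathematics of Operations
Research} 6, 58--73.

\bibitem[Sorokin and Winter(2026)]{SW}
Sorokin, C., Winter, E., 2026. Informational effects in conflict escalation.
arXiv preprint, September 2026.

\bibitem[Vickrey(1961)]{Vickrey}
Vickrey, W., 1961. Counterspeculation, auctions, and competitive sealed
tenders. \emph{Journal of Finance} 16, 8--37.

\bibitem[Waehrer et~al.(1998)]{WHR}
Waehrer, K., Harstad, R.M., Rothkopf, M.H., 1998. Auction form preferences of
risk-averse bid takers. \emph{RAND Journal of Economics} 29, 179--192.

\end{thebibliography}

\pagebreak

\section*{Appendix}

We derive the equilibrium properties and the revenue bound first.  We then
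construct the kernel and prove the two theorems.  Throughout,
$m_i(b)=\phi_i(b)-b$ is bidder $i$'s margin, and $Q_i(b)=G(b)/B_i(b)$ is his
probability of winning with a bid $b>b_0$.  By the definition of $b_0$, a bid
below $b_0$ wins with probability zero in equilibrium.

\subsection*{Model and equilibrium}

\begin{proof}[Proof of Proposition \ref{prop:eq}]
\textbf{1. Sorting, atoms, and gaps.}
This step is standard.  A bid above $b_0$ wins with positive probability, so
single crossing implies that types above one making such a bid do not bid
less.  This gives the first claim in (i).  A type bidding $b>b_0$ has a value
of at least $b$ and could instead bid between $b_0$ and $b$.  His payoff, and
hence his margin, is therefore bounded away from zero, uniformly for $b$ in
compact subsets of $(b_0,\infty)$.

Suppose bidder $i$ had an atom at $b>b_0$.  For small $\varepsilon$, rivals
bidding in $(b-\varepsilon,b]$ would gain by bidding just above $b$.  So no
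rival bids there, and $i$ would gain by lowering his bid.  Hence $B_i$ and
$\phi_i$ are continuous above $b_0$.

Suppose at most one bidder used some open subinterval of $(b_0,\bar b)$.  He
could lower his bids there without losing more often, so nobody uses it.
Types bidding just above the resulting gap would then gain by moving into it.
Consequently, for $b\in(b_0,\bar b)$, the set $A(b)$ of bidders whose bid
support contains $b$ has at least two members.  By continuity, $b$ is optimal
for type $\phi_i(b)$ whenever $i\in A(b)$.

\medskip\noindent\textbf{2. First-order conditions.}
For $i\in A(b)$ and $b'$ slightly above $b$, optimality gives
\[
\frac{Q_i(b')}{Q_i(b)}\leq\frac{m_i(b)}{m_i(b)-(b'-b)}.
\]
The ratio $G(b')/G(b)$ is at most the product of these ratios for two members
of $A(b)$.  Thus the continuous function $\log G$ has a locally bounded upper
right derivative and is locally Lipschitz.  So are its nondecreasing summands
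$\log B_i$.  At almost every $b$, we have $h_i=0$ for $i\notin A(b)$ and
$h-h_i=1/m_i$ for $i\in A(b)$.  With $\chi=b+1/h$, this says
\begin{equation}\label{foc}
p_i=\frac{\phi_i-\chi}{\phi_i-b}\geq0\quad(i\in A(b)),
\qquad \sum_{i\in A(b)}p_i=1.
\end{equation}

For $c>b$, define
\[
\Xi(b,c)=\sum_{i:\,\phi_i(b)>c}\frac{\phi_i(b)-c}{\phi_i(b)-b}.
\]
This function is continuous, nondecreasing in $b$, and strictly decreasing in
$c$ where positive.  It is zero for large $c$, and its limit as
$c\downarrow b$ is at least two.  Hence $\Xi(b,\psi(b))=1$ defines a
continuous nondecreasing function $\psi$.  By \eqref{foc},
$\Xi(b,\chi)\geq1$, so $\chi\leq\psi$ almost everywhere.

\medskip\noindent\textbf{3. Bidders outside $A(b)$.}
We claim that $\phi_i(b)\leq\psi(b)$ if $i\notin A(b)$.  Put $v=\phi_i(b)$.
We may assume $v>b$.  Let $b_1\geq b_0$ be the left end of the component of
$\{b'>b_0:i\notin A(b')\}$ that contains $b$.  If $b_1>b_0$, then $b_1$ is
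optimal for type $v$.  If $b_1=b_0$, types just below $v$ win only with the
bid $b_0$.  In either case,
\[
(v-b')Q_i(b')\leq(v-b_1)Q_i(b_1+)\qquad(b_1<b'\leq b).
\]
On this interval $(\log Q_i)'=h\geq1/(\psi-b')$ almost everywhere.  If
$\psi(b_1+)<v$, the left side would be strictly increasing just above $b_1$,
a contradiction.  Thus $\psi(b)\geq\psi(b_1+)\geq v$.

Only members of $A(b)$ therefore contribute to $\Xi(b,\psi)$.  Comparing with
\eqref{foc} gives $\chi=\psi$, so \eqref{shares} holds almost everywhere.
Its right sides are continuous, which completes (i).

\medskip\noindent\textbf{4. Ordering.}
Let $s<w$.  For $b\geq\bar b$ we have $\phi_s=\omega_s\geq\omega_w=\phi_w$.
If $\phi_s(b)<\phi_w(b)$ at some $b$, let $b_2>b$ be the first bid at which
the two agree, and let $v$ be their common value.  On $(b,b_2)$, equation
\eqref{shares} gives $h_s\leq h_w$, so $B_s/B_w$ is nonincreasing.  But
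Assumption \ref{ass}(b) gives
\[
\frac{B_s(b)}{B_w(b)}
<\frac{F_s(\phi_w(b))}{F_w(\phi_w(b))}
\leq\frac{F_s(v)}{F_w(v)}=\frac{B_s(b_2)}{B_w(b_2)},
\]
a contradiction.  Hence $\phi_s\geq\phi_w$ and $p_s\geq p_w$, and (ii)
follows.

\medskip\noindent\textbf{5. The lowest bids.}
Suppose $\phi_2(b_0+)>b_0$, so that $\phi_1(b_0+)>b_0$ as well.  If
$G(b_0)=0$, then
\[
h\leq(h-h_1)+(h-h_2)\leq\frac1{m_1}+\frac1{m_2}
\]
is bounded near $b_0$.  This is incompatible with $\log G\to-\infty$.  If
$G(b_0)>0$, each of bidders 1 and 2 has a positive mass of types with values
above $b_0$ who do not bid above $b_0$.  They can secure a positive payoff,
so they bid exactly $b_0$.  They then tie with positive probability and gain
by bidding slightly more.  This contradiction and (ii) prove (iii).
\end{proof}

The next proof compares virtual surpluses.  Bidder 1 needs separate attention
because his lowest value may exceed $b_0$.

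\begin{proof}[Proof of Proposition \ref{prop:diff}]
Let $J_i(v)=v-(1-F_i(v))/f_i(v)$, and let $U_i^F$ and $U_i^S$ be the interim
payoffs in the two formats.  By the envelope formula \citep{Myerson},
expected revenue in either format is the winner's expected virtual value $J$
(zero without a sale) minus $\sum_iU_i(\alpha_i)$.

\medskip\noindent\textbf{1. Lowest types.}
A type at or below $b_0$ earns nothing in the first-price auction.  Thus
$U_i^F(\alpha_i)=0\leq U_i^S(\alpha_i)$ whenever $\alpha_i\leq b_0$, which
includes every $i\geq2$.  Put $H=\prod_{j\geq2}F_j$.  If $\alpha_1>b_0$, then
Proposition \ref{prop:eq}(iii) gives
\[
U_1^F(\alpha_1)\leq(\alpha_1-b_0)Q_1(b_0+)\leq(\alpha_1-b_0)H(b_0),
\]
while $U_1^S(\alpha_1)=\int_r^{\alpha_1}H(x)\,dx$.  In all cases,
\begin{equation}\label{lowest}
\sum_i\bigl[U_i^S(\alpha_i)-U_i^F(\alpha_i)\bigr]\geq
D:=\int_{b_0}^{\max\{b_0,\alpha_1\}}[H(x)-H(b_0)]\,dx.
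\end{equation}

\medskip\noindent\textbf{2. Virtual surplus.}
If no bid exceeds $b_0$, the two allocations agree almost surely.  Indeed,
bidders $j\geq2$ then have values, and hence bids, below $b_0$.  Either
bidder 1 wins with the bid $b_0$ and has the highest value, or there is no
sale.  The latter has positive probability only if $b_0=r$.  Every type above
$r$ can then secure a positive payoff, so all values are at most $r$.

The event that $w$ wins with a bid $b>b_0$ has density $G\,h_w$.  On this
event a rival with a higher value must be some $s<w$, with value
$x\in(\phi_w,\phi_s]$.  Since $B_s\leq B_w$, we have
$\phi_s\leq F_s^{-1}(F_w(\phi_w))$.  Condition \eqref{density} thus gives
$f_s(x)\leq f_w(\phi_w)$, and
\[
J_w(\phi_w)-J_s(x)\geq\frac{B_w-F_s(x)}{f_s(x)}-(x-\phi_w).
\]
The conditional density of $s$ having the highest value, equal to $x$, is
$(f_s(x)/B_s)\prod_{j\neq s,w}a_j(x)$.  The conditional expected difference
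in virtual surplus is therefore at least
\begin{equation}\label{conditional}
\sum_{s<w}\int_{\max\{\phi_w,\alpha_s\}}^{\phi_s}
(\rho_{sw}-a_s(x))\prod_{j\neq s,w}a_j(x)\,dx
-\int_{\phi_w}^\infty\Pr[N(x)\geq1]\,dx.
\end{equation}
Write $\rho_{sw}-a_s=(\rho_{sw}-1)+(1-a_s)$.  The terms in $1-a_s$ sum to
$\Pr[N(x)=1]$.  If every lower limit were $\phi_w$, expression
\eqref{conditional} would equal the bracket in \eqref{diff}.

\medskip\noindent\textbf{3. The missing range.}
For $s\geq2$ the lower limit is $\phi_w$, since $\alpha_s\leq b_0<\phi_w$.
For $s=1$, the omitted range is $\phi_w<x<\alpha_1$, where $a_1(x)=0$.  Using
$G\rho_{1w}=Q_1B_w\leq Q_1$, the total omitted amount is at most
\[
\int_{b_0}^{\max\{b_0,\alpha_1\}}\ \sum_{w\geq2}\int_{b_0}^{\bar b}
\mathbf 1_{\{\phi_w<x\}}\,Q_1h_w\prod_{j\neq1,w}a_j(x)\,db\,dx.
\]
The inner sum is the probability that bidders $2,\dots,n$ all have values at
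most $x$ and one of them bids above $b_0$.  It is at most $H(x)-H(b_0)$.  The
omitted amount is thus at most $D$, and \eqref{lowest} completes the proof.
\end{proof}

\subsection*{The revenue ranking}

\subsubsection*{The kernel}

Two lemmas prepare the construction.  The first uses log-concavity to bound
the margins of all bidders other than the strongest at once.

\begin{lemma}[Margins]\label{lem:margins}
Suppose $w\geq3$ is active at $b\in(b_0,\bar b)$.  There are numbers
$\gamma_2\geq\dots\geq\gamma_w\geq0$ with $\sum_{j=2}^w\gamma_j\leq1$ such
that
\[
\lambda_j(x)(x-b)\leq\gamma_j
\qquad(2\leq j\leq w,\ \ b<x\leq\phi_j(b)).
\]
\end{lemma}

\begin{proof}
Define
\[
\gamma_j=\int_{b_0}^b\frac{Q_j(t)}{Q_j(b)}\,h_j(t)\,dt.
\]
Both $h_j(t)$ and $Q_j(t)/Q_j(b)=[G(t)/G(b)]\exp\int_t^bh_j$ are
nonincreasing in $j$.  So the $\gamma_j$ are ordered, and
\[
\sum_{j=2}^w\gamma_j\leq\int_{b_0}^b\frac{Q_1(t)}{Q_1(b)}
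\sum_{j\geq2}h_j(t)\,dt=\int_{b_0}^b\frac{Q_1'(t)}{Q_1(b)}\,dt\leq1.
\]

Let $X_j(v)$ be the winning probability of type $v$.  Proposition
\ref{prop:eq}(iii) and the absence of overbidding give $\phi_j(b_0+)=b_0$.
The envelope formula gives $U_j^F(x)=\int_{b_0}^xX_j(v)\,dv$.  Since type $x$
could bid $b$, and $\lambda_j$ is nonincreasing,
\[
\lambda_j(x)(x-b)Q_j(b)\leq\lambda_j(x)U_j^F(x)
\leq\int_{b_0}^{\phi_j(b)}X_j(v)\,d\log F_j(v)=\gamma_jQ_j(b).
\]
The last equality substitutes $v=\phi_j(t)$.
\end{proof}

The second lemma is elementary and determines the weights in the kernel.  Put
\[
c_2=\tfrac34,\qquad c_j=\tfrac12\quad(j\geq3).
\]

\begin{lemma}[Weights]\label{lem:weights}
Let $j\geq2$ and $d_1\geq\dots\geq d_j\geq0$, with
$\sum_{s\leq j}d_s<\tau\leq1$.  Put $e_s=d_s/(1-d_s)$.  Then
\[
T:=\sum_{s<j}e_j(3e_s-e_j)\leq6c_j\,\tau\,d_1.
\]
\end{lemma}

\begin{proof}
Replacing each $d_s$ by $d_s/\tau$ multiplies each $e_s$ by at least
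$1/\tau$.  Each summand is homogeneous of degree two and nondecreasing in
both arguments on $\{e_j\leq e_s\}$.  So $T$ is multiplied by at least
$1/\tau^2$, and it suffices to treat $\tau=1$.

Let $j=2$.  If $e_1\leq1$, then $T\leq2e_1^2\leq2e_1\leq4d_1$.  Otherwise put
$t=1/e_1<1$.  Since $d_1+d_2\leq1$, we have $e_2\leq t$ and $T\leq3-t^2$.
Using $d_1=1/(1+t)$ and $t^3\geq t^2-t/4$,
\[
\frac{T}{d_1}\leq3+3t-t^2-t^3\leq3+\tfrac{13}4t-2t^2
\leq3+\tfrac{169}{128}<\tfrac92.
\]

Let $j\geq3$, and write $d=d_j$ and $L=1-d_1$.  Then $d\leq\min\{d_1,L/2\}$
and $\sum_{s<j}e_s\leq(1-d)/L$.  Suppose first that $d_1\leq1/3$.  From
$e_j(3e_s-e_j)\leq e_s(e_s+e_j)$ we obtain
\[
T\leq\frac{(d_1+d)(1-d)}{L^2}\leq\frac{2d_1}{L}\leq3d_1,
\]
because $(d_1+d)(1-d)$ increases in $d$ up to $L/2$, and $d\leq d_1\leq L/2$.

Now suppose that $d_1>1/3$, so that $3/L>9/2$.  There are at least two
summands, so $T\leq3d/L-2e_j^2$.  The convex function $d\mapsto d^2/(1-d)^2$
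lies above its tangent at $1/3$, which gives $e_j^2\geq9d/4-1/2$.  Hence
\[
T\leq d\Bigl(\frac3L-\frac92\Bigr)+1
\leq\frac52-\frac94L=\frac14+\frac94d_1\leq3d_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:kernel}]
Fix a maximal interval on which $w$ is active.  All stronger bidders are
active there too.  Abbreviate
\[
\begin{gathered}
k=w-1,\qquad m=m_w,\qquad p=p_w,\qquad \rho=\rho_{1w},\\
\lambda=\lambda_w(\phi_w),\qquad \kappa=\lambda m,\qquad
z=\phi_w-\psi=pm.
\end{gathered}
\]
For $j\leq k$, put $d_j=1-m/m_j$ and $e_j=d_j/(1-d_j)=(\phi_j-\phi_w)/m$.
Let $\ell=\log(m_2/m)$.  For $2\leq j\leq k$, put
$\Lambda_j=-\log a_j(\phi_w)$.  The kernel is
\begin{equation}\label{K}
K=\lambda\,z\,m\,G\,\Phi,\qquad \Phi=\sum_{j=2}^kc_j\Lambda_j.
\end{equation}

\medskip\noindent\textbf{1. Bounds at a fixed bid.}
Equation \eqref{shares} gives $1-p_j=(\psi-b)/m_j$, and hence
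\begin{equation}\label{pd}
p_j-p=(1-p)d_j.
\end{equation}
Summing over $j\leq k$ yields $(1-p)\sum_{j\leq k}d_j\leq1-(k+1)p$, so
\begin{equation}\label{sumd}
\sum_{j\leq k}d_j\leq1-\frac{kp}{1-p}<1-p.
\end{equation}
Also $p\leq1/3$ and $d_2\leq1/2$.  Thus $d_j\leq d_2\leq\ell\leq\log2$ for
$2\leq j\leq k$.

Lemma \ref{lem:margins}, applied to $w$ at $x=\phi_w$, gives
$\kappa\leq\gamma_w$.  Therefore
\begin{equation}\label{budget}
\gamma_j\geq\kappa\quad(2\leq j\leq k),\qquad
\sum_{j=2}^k\gamma_j\leq1-\kappa,\qquad k\kappa\leq1.
\end{equation}
Integrating the bound on $\lambda_j$ from $x$ to $\phi_j$ shows that
$a_j(x)\geq((x-b)/m_2)^{\gamma_j}$ for $x\in[\phi_w,\phi_2]$ and
$2\leq j\leq k$; when $x>\phi_j$ this holds because $a_j(x)=1$.  Bidders
weaker than $w$ have $a_j(x)=1$ throughout this range.  It follows that
\begin{equation}\label{LI}
\Lambda_j\leq\gamma_j\ell,\qquad
I_{1w}\geq\int_{\phi_w}^{\phi_2}\frac{x-b}{m_2}\,dx
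=m\sinh\ell\geq m\ell.
\end{equation}

\medskip\noindent\textbf{2. Motion along the clock.}
A dot denotes differentiation in $y$.  We have
\[
\dot b=-\frac1{h_w}=-\frac{(1-p)m}{p},\qquad
\dot\phi_w=-\frac1\lambda,\qquad \dot G=-\frac Gp.
\]
Together with \eqref{pd}, these give
\begin{equation}\label{motion}
\frac{d(mG)}{dy}=-\Bigl(m+\frac1\lambda\Bigr)G,\qquad
\frac{d\log\rho_{jw}}{dy}=\frac{(1-p)d_j}{p}.
\end{equation}
The sum $\Lambda_j+\log\rho_{jw}=\log[F_w(\phi_w)/F_j(\phi_w)]$ is
nondecreasing in $y$ by Assumption \ref{ass}(b).  Moreover, $\psi$ is
nonincreasing in $y$, and $\lambda$ is nondecreasing in $y$.  Thus
\begin{equation}\label{decay}
\dot\Lambda_j\geq-\frac{(1-p)d_j}{p},\qquad
dz\geq-\frac{dy}{\lambda},\qquad d\lambda\geq0.
\end{equation}
Every factor in \eqref{K} is continuous and of locally bounded variation, so
the product rule applies to $dK$.

\medskip\noindent\textbf{3. The first inequality.}
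For $s\leq k$ and $x\in[\phi_w,\phi_s]$, condition \eqref{density} gives
\[
1-a_s(x)\leq\frac{f_w(\phi_w)(\phi_s-x)}{B_s}
=\lambda\rho_{sw}(\phi_s-x)\leq\lambda\rho\,(\phi_s-x).
\]
For $2\leq j\leq k$ with $\phi_j>\phi_w$, convexity of $-\log F_j$ gives
\[
1-a_j(x)\leq-\log a_j(x)\leq\Lambda_j\frac{\phi_j-x}{\phi_j-\phi_w}
\qquad(\phi_w\leq x\leq\phi_j).
\]
Bound $\Pr[N(x)\geq2]$ by $\sum_{s<j\leq k}(1-a_s(x))(1-a_j(x))$ and
integrate.  Lemma \ref{lem:weights}, with $\tau=1-p$ as permitted by
\eqref{sumd}, then yields
\[
C_w\leq\lambda\rho m^2\sum_{j=2}^k\Lambda_j
\sum_{s<j}\frac{e_j(3e_s-e_j)}6
\leq\lambda\rho m^2(1-p)d_1\Phi.
\]
By \eqref{K}, \eqref{motion}, and $z=pm$, the right side is $K\dot\rho/G$.

\medskip\noindent\textbf{4. The second inequality.}
Substituting \eqref{motion} and \eqref{decay} into the product rule gives
\[
dK\geq-mG\,M\,dy,\qquad
M=(1+p+p\kappa)\Phi+\kappa(1-p)\sum_{j=2}^kc_jd_j.
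\]
By \eqref{LI}, it suffices to show that $M\leq\ell$.  We have
$\sum_{j=2}^kc_j=(2k-1)/4$.  Write $\gamma_j=\kappa+(\gamma_j-\kappa)$ and
use \eqref{budget} and $c_j\leq3/4$ to obtain
\[
\sum_{j=2}^kc_j\gamma_j\leq\frac{(2k-1)\kappa}{4}+\frac34(1-k\kappa)
=\frac{3-(k+1)\kappa}{4}.
\]
Since $\Lambda_j\leq\gamma_j\ell$ and $d_j\leq\ell$,
\begin{align*}
4M&\leq\ell\,\bigl[(1+p+p\kappa)(3-(k+1)\kappa)
+(2k-1)\kappa(1-p)\bigr]\\
&=\ell\,\bigl[3+3p(1-(k-1)\kappa)+(k-2)\kappa-(k+1)p\kappa^2\bigr]\\
&\leq\ell\,(4-\kappa).
\end{align*}
The last step uses $3p\leq1$ and $(k-1)\kappa\leq1$.  This proves
\eqref{kernel}.

\medskip\noindent\textbf{5. The low-bid end.}
We have $(\rho-1)K=\kappa z\Phi\,(\rho-1)G$.  Here $\kappa\leq1$,
$\Phi\leq\log2$, and $\rho G=B_wQ_1\leq1$.  It remains to check that $z\to0$.
If the interval ends above $b_0$, this follows from continuity and
maximality.  If it ends at $b_0$, it follows from $0<z<\phi_w-b$ and
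Proposition \ref{prop:eq}(iii).
\end{proof}

\subsubsection*{Any number of bidders}

\begin{proof}[Proof of Theorem \ref{thm:revenue}]
For $w\geq3$, integrate by parts on compact subintervals of each interval of
activity, and let their endpoints approach those of the interval.  Proposition
\ref{prop:kernel} gives \eqref{parts}.  All the gain integrals are finite,
since $\rho_{sw}G\,h_w\leq B_w'$ and $I_{sw}\leq\omega_1$.  Sum over the
intervals, note that $C_2=0$, and substitute in \eqref{diff}:
\begin{equation}\label{surplus}
\begin{aligned}
R^F-R^S\geq{}&\int_{b_0}^{\bar b}(\rho_{12}-1)I_{12}\,G\,h_2\,db\\
&+\sum_{2\leq s<w}\int_{b_0}^{\bar b}(\rho_{sw}-1)I_{sw}\,G\,h_w\,db\geq0.
\end{aligned}
\end{equation}

The object is misallocated with positive probability if and only if some
bidder $w$ is active at a bid $b\in(b_0,\bar b)$ with $\phi_1(b)>\phi_w(b)$.
Take such a bid.  If $\phi_1(b)>\phi_2(b)$, then $h_1>h_2>0$ nearby.  Just
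below $b$ we have $\rho_{12}>1$ and $I_{12}>0$, so the first integral in
\eqref{surplus} is positive.  Otherwise $\phi_1(b)=\phi_2(b)>\phi_w(b)$.
Just below $b$ we then have $\rho_{2w}>1$, and $I_{2w}>0$ because
$\phi_2>\alpha_1$.  The term for the pair $(2,w)$ is positive.

Finally, suppose $\alpha_1\leq\underline v$ and there is no misallocation.
Without overbidding, $b_0\leq\max\{r,\alpha_1\}$, and Proposition
\ref{prop:eq}(iii) gives $b_0\geq\alpha_2$.  Hence $b_0=\underline v$.  Let
$w\geq2$ have $\omega_w>b_0$.  His set of active bids is nonempty and open in
$(b_0,\bar b)$.  On that set $\phi_w=\phi_1$, so $p_w=p_1\geq1/n$, and the
set is also closed.  It is therefore the whole interval.  Thus
$\phi_w=\phi_1$ and $B_w=B_1$ throughout, and $F_w=F_1$ above
$\phi_w(b_0+)=\underline v$.
\end{proof}

\subsubsection*{Standard families}

\begin{proof}[Proof of Corollary \ref{cor:families}]
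Parts (a) and (c) of Assumption \ref{ass} are immediate.  For part (b), take
$s<w$ and $v\leq x\leq F_s^{-1}(F_w(v))$.

In case (i), log-concavity makes $F_s/F_w$ nondecreasing.  Condition
\eqref{density} holds because $x-\theta_s\leq v-\theta_w$ and $f$ is
nondecreasing.  In case (ii), $F_s/F_w$ is constant up to $\theta_w$ and
nondecreasing thereafter.  With $\lambda=f/F$,
\[
f_s(x)=\lambda(x)F_s(x)\leq\lambda(v)F_w(v)=f_w(v).
\]
In case (iii), the nonincreasing elasticity of $F$ makes $F_s/F_w$
nondecreasing.  Since $x/\theta_s\leq v/\theta_w$, we have
$xf_s(x)\leq vf_w(v)$, and $x\geq v$ gives \eqref{density}.  In case (iv),
the strong bidder's density is the lower one.  On the common part of the
supports, his reverse hazard rate $1/(v-\alpha_s)$ is the higher one.
\end{proof}

\subsection*{Revenue risk}

\begin{proof}[Proof of Theorem \ref{thm:risk}]
Fix $b>b_0$.  Conditional on $P^F\leq b$, the values are independent with
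distribution functions $F/F(\phi_i(b))$ on $[0,\phi_i(b)]$.  The original
strategies form an equilibrium for these distributions.  Indeed, the winning
probabilities of bidder $i$'s bids up to $b$ are all multiplied by the same
constant, and the bid $b$ now wins for sure.  The new truncation points are
ordered by Proposition \ref{prop:eq}(ii).  Theorem \ref{thm:revenue} gives
\begin{equation}\label{tail}
E\bigl[(P^F-P^S)\mathbf 1_{\{P^F\leq b\}}\bigr]\geq0.
\end{equation}
Letting $b\downarrow b_0$ extends this inequality to $b_0$.  For
$0\leq b<b_0$, the event $P^F\leq b$ is almost surely the event of no sale,
on which both revenues are zero.  So \eqref{tail} holds for every $b\geq0$.

At every profile of values,
\[
\min\{P^S,b\}\leq\min\{P^F,b\}-(P^F-P^S)\mathbf 1_{\{P^F\leq b\}}.
\]
Taking expectations gives $E\min\{P^F,b\}\geq E\min\{P^S,b\}$ for all
$b\geq0$.  Up to an additive constant, every continuous increasing concave
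function on $[0,1]$ is a uniform limit of nonnegative combinations of the
functions $\min\{\cdot,b\}$.  The theorem follows.
\end{proof}

\end{document}
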